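\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsfonts, enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rec}{\mathfrak{R}}
\newcommand{\PO}{\mathcal{P}(\Omega)}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bT}{\mathbf{T}}

\title[Reciprocal classes of counting processes]{Reciprocal classes of counting processes. A short proof of their characterization by duality}
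\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G55; 60H07; 60J27}
\keywords{Counting process; bridge; reciprocal class; integration by parts}

\begin{document}

\begin{abstract}
Conforti, L\'eonard, Murr and R\oe lly showed that the mixtures of the bridges of a Markov counting process are exactly the solutions of a duality formula. We give a short proof of this theorem by elementary calculus on the simplex of jump times. No stochastic calculus is used, and the converse part needs no moment assumption.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The reciprocal class of a Markov process is the set of all mixtures of its bridges. The notion goes back to Schr\"odinger, Bernstein and Jamison, and is surveyed in \cite{LRZ14}. R\oe lly and Thieullen \cite{RT02} found that the reciprocal class of a Brownian diffusion can be described by an integration by parts, or \emph{duality}, formula on the path space. The corresponding theorem for Markov counting processes is due to Conforti, L\'eonard, Murr and R\oe lly \cite[Thm.~2.24]{CLMR15},\footnote{We follow the definitions and the numbering of the arXiv version of \cite{CLMR15}. The result is Theorem 2.12 of the journal version.} whose work builds on Murr's thesis \cite{Mur12}. They obtain the duality formula by differentiating Girsanov densities. For the converse, they reduce to the Poisson case by a change of measure, and then compute the intensity of the unknown process as a Nelson derivative.

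The purpose of this note is to give a simpler proof. Once its endpoints are fixed, a counting path is just a point of a simplex. In the first section we write the density $\rho$ of a bridge on this simplex and observe that the reciprocal invariant is the gradient of $\log\rho$. The duality formula is then the divergence theorem, see Lemma \ref{lem:bridge}. Conversely, let $Q$ satisfy the formula. In Lemma \ref{lem:one} we test it on a perturbation which translates one jump and leaves the others in place. This shows that $Q/\rho$ has zero gradient on each simplex, and the characterization, Theorem \ref{thm:main}, follows.

The ingredients have precedents. The computation of $\nabla\log\rho$ is the coordinate form of \cite[Eq.~(2.13)]{CLMR15}. The density of a bridge on the simplex appears in Conforti's paper \cite[Lem.~3.2]{Con16}, where it is deduced from the duality theorem; we go in the opposite direction. Closest in method is the work of Albeverio, Kondratiev and R\"ockner \cite{AKR98a,AKR98b}, who characterized mixed Poisson and canonical Gibbs measures on configuration spaces by integration by parts. Fixing the number of points and integrating by parts in finite dimension is a standard step there, see the proof of \cite[Thm.~2.2]{Roc98}, and vector fields localized near one point are a familiar device in that setting. That a measure with zero gradient is a multiple of Lebesgue measure is classical. What is offered here is the way these elementary facts combine into a complete proof. No result of the papers just mentioned is used.

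\section{Counting processes and their bridges}

We recall the setting of \cite{CLMR15} and express it in terms of the jump times.

\subsection*{Framework and notation}

Let $\Omega$ be the set of right-continuous paths $[0,1]\to\Z$ which are constant apart from finitely many jumps of size $+1$, all lying in $(0,1)$. We write $X$ for the canonical process and $\PO$ for the set of probability measures on $\Omega$. The $i$-th jump time is $T_i$, with $T_i=1$ if there are fewer than $i$ jumps.

The countably many sets $\Omega^{xy}:=\{X_0=x,X_1=y\}$, $x\le y$, form a partition of $\Omega$. The set $\Omega^{xx}$ has a single element. When $n:=y-x\ge1$, we identify $\Omega^{xy}$, by means of $\bT:=(T_1,\dots,T_n)$, with the open simplex
\[
\Delta_n:=\{\bt=(t_1,\dots,t_n):0<t_1<\dots<t_n<1\}.
\]
For a point $\bt$ of the simplex we set $t_0:=0$ and $t_{n+1}:=1$, and $\partial_i$ stands for $\partial/\partial t_i$.

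Throughout, $\ell$ is a \emph{nice Markov counting} (NMC) intensity: a bounded function $\ell:[0,1]\times\Z\to(0,\infty)$ with $\ell(\cdot,z)\in\mC^1([0,1])$ for every $z$. Let $R^x_\ell\in\PO$ be the law of the counting process with intensity $\ell$ started at $x$. We use its usual description by holding times (see \cite[Sec.~7.2]{DVJ03}): given the past up to the time $s$ at which it enters a state $z$, the process is still at $z$ at time $t\ge s$ with probability $\exp(-\int_s^t\ell(r,z)\,dr)$. Multiplying the conditional densities of the first $n$ jump times by the probability of no further jump, we see that the restriction of $R^x_\ell$ to $\Omega^{xy}$ has the Lebesgue density
\begin{equation}\label{eq:rho}
\rho(\bt)=\rho^{xy}_\ell(\bt):=\prod_{i=1}^n\ell(t_i,x+i-1)\ \exp\Big(-\sum_{i=0}^n\int_{t_i}^{t_{i+1}}\ell(s,x+i)\,ds\Big).
\end{equation}
This expression is positive and of class $\mC^1$ on all of $[0,1]^n$.

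\subsection*{Reciprocal class and reciprocal invariant}

The bridges of $\ell$ are the measures $R^{xy}_\ell:=R^x_\ell(\cdot\mid X_1=y)$, $x\le y$.

\begin{definition}
The \emph{reciprocal class} and the \emph{reciprocal invariant} of $\ell$ are
\begin{align*}
\Rec(\ell)&:=\Big\{Q\in\PO:\ Q=\sum_{x\le y}Q(\Omega^{xy})\,R^{xy}_\ell\Big\},\\
\Xi_\ell(t,z)&:=\partial_t\log\ell(t,z)+\ell(t,z+1)-\ell(t,z).
\end{align*}
\end{definition}

Thus $Q\in\Rec(\ell)$ if and only if, for all $x<y$, the restriction of $Q$ to $\Omega^{xy}$ is a constant multiple of $\rho(\bt)\,d\bt$.

The variable $t_i$ enters \eqref{eq:rho} three times: in one factor of the product, as an upper limit of integration and as a lower limit. Therefore
\begin{equation}\label{eq:grad}
\partial_i\log\rho(\bt)=\Xi_\ell(t_i,x+i-1),\qquad 1\le i\le n.
\end{equation}

\begin{remark}
Two NMC intensities $\ell$ and $k$ have the same bridges exactly when $\log\rho^{xy}_\ell-\log\rho^{xy}_k$ is constant on the simplex for all $x<y$. So \eqref{eq:grad} already gives the other theorem of \cite{CLMR15}, their Theorem 1.19: $\Rec(\ell)=\Rec(k)$ if and only if $\Xi_\ell=\Xi_k$.
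\end{remark}

\section{Characterization of the reciprocal class by duality}

We first write out both sides of the duality formula. We then prove it for bridges, and finally show that mixtures of bridges are its only solutions.

\subsection*{Derivative along a change of time}

Let $\UU$ be the set of all $u\in\mC^1([0,1])$ with $u(0)=u(1)=0$. Let $\mS$ be the set of \emph{simple functions} $\Phi=\varphi(X_0;T_1,\dots,T_m)$, where $m\ge1$ and $\varphi(x;\cdot)\in\mC^\infty([0,1]^m)$ for every $x\in\Z$. The derivative of Carlen and Pardoux \cite{CP90} is
\[
\DD_u\Phi(\omega):=\frac{d}{d\e}\Big|_{\e=0}\Phi\big(\omega\circ(\mathrm{id}+\e u)\big).
\]
For small $\e$, the time $\tau=T_j(\omega\circ(\mathrm{id}+\e u))$ solves $\tau+\e u(\tau)=T_j(\omega)$, so that $\tau=T_j(\omega)-\e u(T_j(\omega))+o(\e)$. By the chain rule,
\begin{equation}\label{eq:D}
\DD_u\Phi=-\sum_{j=1}^m\partial_j\varphi(X_0;T_1,\dots,T_m)\,u(T_j).
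\end{equation}
The \emph{duality formula} for $Q\in\PO$ and a pair $(\Phi,u)\in\mS\times\UU$ reads
\begin{equation}\label{eq:dual}
E_Q(\DD_u\Phi)=E_Q\big(\Phi\,I_\ell(u)\big),
\end{equation}
where $I_\ell(u)$ is the finite sum
\begin{equation}\label{eq:I}
\begin{split}
I_\ell(u)&:=\int_{[0,1]}\big[\dot u(t)+\Xi_\ell(t,X_{t^-})u(t)\big]\,dX_t\\
&\phantom{:}=\sum_{j:T_j<1}\big[\dot u(T_j)+\Xi_\ell(T_j,X_0+j-1)\,u(T_j)\big].
\end{split}
\end{equation}
We call the pair $(\Phi,u)$ \emph{bounded} if $\varphi$, its derivatives $\partial_j\varphi$ and the product $\Phi\,I_\ell(u)$ are bounded functions. For such a pair, both sides of \eqref{eq:dual} are defined for every $Q$.

\subsection*{Duality formula. Bridges}

Under a bridge, \eqref{eq:dual} is an ordinary integration by parts.

\begin{lemma}\label{lem:bridge}
Every bridge $R^{xy}_\ell$ satisfies \eqref{eq:dual} for all $\Phi\in\mS$ and $u\in\UU$.
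\end{lemma}

\begin{proof}
If $x=y$, both sides vanish. Let $n=y-x\ge1$. On $\Omega^{xy}$ we have $\Phi=f(\bT)$ for some $f\in\mC^\infty([0,1]^n)$, and $u(T_j)=u(1)=0$ for $j>n$. Put $V(\bt):=(u(t_1),\dots,u(t_n))$. By \eqref{eq:grad}, \eqref{eq:D} and \eqref{eq:I}, we have on $\Delta_n$
\[
\rho\,\big(\Phi\,I_\ell(u)-\DD_u\Phi\big)
=\sum_{i=1}^n\big[\rho f\,\dot u(t_i)+(f\,\partial_i\rho+\rho\,\partial_if)\,u(t_i)\big]
=\operatorname{div}(\rho fV).
\]
The faces of $\Delta_n$ are given by $t_i=t_{i+1}$, $0\le i\le n$. On such a face, the normal component of $V$ is a multiple of $u(t_{i+1})-u(t_i)=0$; for $i=0$ and $i=n$ this uses $u(0)=u(1)=0$. By the divergence theorem, $\int_{\Delta_n}\operatorname{div}(\rho fV)\,d\bt=0$. Since $R^{xy}_\ell$ is proportional to $\rho\,d\bt$, this is \eqref{eq:dual}.
\end{proof}

\subsection*{Duality formula. Mixtures of bridges}

For the converse we move one jump at a time, which is possible when the jumps are confined to separate windows. For $\e>0$, define
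\[
\Delta_n^\e:=\{\ba\in\Delta_n:\ a_{j+1}-a_j>3\e\ \text{ for } 0\le j\le n\}.
\]
These sets are open and convex, and they increase to $\Delta_n$ as $\e\downarrow0$.

\begin{lemma}\label{lem:one}
Let $Q\in\PO$ satisfy \eqref{eq:dual} for all bounded pairs. Fix $x<y$, put $n=y-x$, and consider the finite measure $\nu:=\rho^{-1}\,Q|_{\Omega^{xy}}$ on $\Delta_n$. Let $\ba\in\Delta_n^\e$ and $B:=\ba+(-\e,\e)^n$. Then
\[
\int\partial_ig\,d\nu=0\qquad\text{for all } g\in\mC^1_c(B)\text{ and }1\le i\le n.
\]
\end{lemma}

\begin{proof}
Choose $u\in\UU$ equal to $1$ on $[a_i-\e,a_i+\e]$ and to $0$ outside $(a_i-2\e,a_i+2\e)$. Choose $\chi\in\mC^\infty([0,1])$ with $\chi=0$ on $[0,1-\e]$, $0\le\chi<1$ on $[0,1)$ and $\chi(1)=1$. For $f\in\mC^\infty_c(B)$ and $k\ge1$, consider the simple function
\[
\Phi:=\1_{\{X_0=x\}}\,\chi(T_{n+1})^k\,f(\bT).
\]
Both $\Phi$ and $\DD_u\Phi$ vanish unless $X_0=x$, $\bT\in B$ and $T_{n+1}>1-\e$. On this event $u(T_i)=1$ and $\dot u(T_i)=0$. Moreover $|T_j-a_i|>2\e$ for every $j\ne i$, including $j>n$, so that $u(T_j)=\dot u(T_j)=0$. Only the $i$-th terms of \eqref{eq:D} and \eqref{eq:I} remain, and in particular $\Phi\,I_\ell(u)=\Phi\,\Xi_\ell(T_i,x+i-1)$. The pair $(\Phi,u)$ is therefore bounded, and \eqref{eq:dual} becomes
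\[
E_Q\Big(\1_{\{X_0=x\}}\,\chi(T_{n+1})^k\,\big[\partial_if(\bT)+f(\bT)\,\Xi_\ell(T_i,x+i-1)\big]\Big)=0.
\]
As $k\to\infty$, $\chi(T_{n+1})^k$ tends to $\1_{\{T_{n+1}=1\}}$. A path with $\bT\in B$ and $T_{n+1}=1$ has exactly $n$ jumps, so bounded convergence and \eqref{eq:grad} give
\[
0=\int_{\Omega^{xy}}\big(\partial_if+f\,\partial_i\log\rho\big)\,dQ=\int\partial_i(\rho f)\,d\nu.
\]
This extends to $f\in\mC^1_c(B)$, because such a function is a $\mC^1$-limit of its mollifications, which eventually lie in $\mC^\infty_c(B)$. It remains to take $f=g/\rho$.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:main}
Let $\ell$ be an NMC intensity and $Q\in\PO$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $Q\in\Rec(\ell)$.
\item The duality formula
\[
E_Q(\DD_u\Phi)=E_Q\Big(\Phi\int_{[0,1]}\big[\dot u(t)+\Xi_\ell(t,X_{t^-})u(t)\big]\,dX_t\Big)
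\]
holds for all $\Phi\in\mS$ and $u\in\UU$ such that the two expectations exist.
\item The duality formula holds for all bounded pairs $(\Phi,u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Multiply the identity of Lemma \ref{lem:bridge} by $Q(\Omega^{xy})$ and sum over $x\le y$.

(ii)$\Rightarrow$(iii). Both expectations exist for a bounded pair.

(iii)$\Rightarrow$(i). Fix $x<y$. We have to show that the measure $\nu$ of Lemma \ref{lem:one} is a multiple of Lebesgue measure on $\Delta_n$. Let $\eta_\e$ be a smooth probability density with compact support in $(-\e,\e)^n$, and put
\[
h_\e(\ba):=\int\eta_\e(\ba-\bt)\,\nu(d\bt).
\]
Lemma \ref{lem:one} with $g=\eta_\e(\ba-\cdot)$ says that $\nabla h_\e(\ba)=0$ for every $\ba\in\Delta^\e_n$. As this set is convex, $h_\e$ is equal on it to a constant $c_\e$. Any $\psi\in\mC_c(\Delta_n)$ is uniformly continuous and is supported in $\Delta^\e_n$ for small $\e$, whence
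\[
\int\psi\,d\nu=\lim_{\e\downarrow0}\int\psi\,h_\e\,d\ba=\lim_{\e\downarrow0}\ c_\e\int\psi\,d\ba.
\]
Choosing one $\psi$ with integral $1$, we see that $c_\e$ has a limit $c$. Hence $\nu=c\,d\bt$, that is, $Q|_{\Omega^{xy}}=c\,\rho(\bt)\,d\bt$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Thm.~2.24]{CLMR15}, which states the equivalence of (i) with the duality formula for all $\Phi$ and $u$, under the assumption $E_Q(X_1-X_0)<\infty$. There the expectations are taken to exist on the grounds that $\Xi_\ell$ is bounded. Indeed,
\[
|I_\ell(u)|\le\big(\|\dot u\|_\infty+\|\Xi_\ell\|_\infty\|u\|_\infty\big)\,(X_1-X_0),
\]
so under that assumption the proviso in (ii) is automatic when $\Xi_\ell$, $\varphi$ and the $\partial_j\varphi$ are bounded. We keep the proviso because these bounds do not follow from the definitions: $\varphi$ may grow arbitrarily fast in $x$, and the NMC intensity $\ell(t,z)=2+\sin(zt)$ has $\Xi_\ell(0,z)=z/2$. It excludes only pairs for which the formula has no meaning. The implication (iii)$\Rightarrow$(i) requires neither a moment of $Q$ nor a bound on $\Xi_\ell$.
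\end{remark}

The only probabilistic input of the proof is the density \eqref{eq:rho}. The expansion of Girsanov densities, the separate treatment of the Poisson case, the Nelson derivative and the $h$-transforms of \cite{CLMR15} are not needed, and the intensity of $Q$ is never considered.

\end{document}
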